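\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bP}{\mathbf{P}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rT}{\mathrm{T}}
\newcommand{\lw}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Short cohomology modules and splitting of bundles]{Short cohomology modules and\\ splitting of bundles of small rank}
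\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a vector bundle of rank $r$ on complex projective $n$-space splits if its first $r-1$ intermediate cohomology modules are annihilated by all forms of degree $k$ and $n\ge 3(k+1)(r-1)$. This extends the Evans--Griffith criterion, which is the case $k=0$, and establishes Hartshorne's splitting conjecture for $k$-Buchsbaum bundles of every rank in a range that is linear in both $k$ and $r$. The proof combines Le Potier's vanishing theorem with a study of the exterior powers of a free monad.
\end{abstract}

\maketitle

\section{Introduction}

Hartshorne conjectured that a rank two vector bundle on $\bP^n$ is a direct sum of line bundles when $n\ge 7$ \cite{hartshorne}, and the same is expected in any fixed rank once $n$ is large. Criteria of Horrocks and of Evans--Griffith confirm this when suitable cohomology modules of the bundle vanish. A long-standing problem, which has been studied mostly in rank two, is to reach the same conclusion when these modules are only assumed to be small, in the sense that a given power of the irrelevant ideal annihilates them. In this paper we solve that problem for all ranks and all powers, with an explicit linear bound on $n$.

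\subsection{The Evans--Griffith criterion}

We begin with what is known. We work over $\bC$. Let $S=\bC[x_0,\dots,x_n]$, let $\fm=(x_0,\dots,x_n)$, and let $\cF$ be a vector bundle on $\bP^n$. We say that $\cF$ {\bf splits} if it is a direct sum of line bundles. For $0<i<n$, the graded $S$-module
\[
\rH^i_*(\cF)=\bigoplus_{t\in\bZ}\rH^i(\bP^n,\cF(t))
\]
has finite length. These are the {\bf intermediate cohomology modules} of $\cF$. Horrocks \cite{horrocks} showed that $\cF$ splits exactly when they all vanish. If the rank is small, far fewer of them need to be checked:

\begin{theorem}[Evans--Griffith \cite{evans-griffith}]\label{thm:eg}
A vector bundle $\cF$ of rank $r\le n$ on $\bP^n$ splits if $\rH^i_*(\cF)=0$ for $0<i<r$.
\end{theorem}

A module annihilated by $\fm^k$ is called {\bf $k$-Buchsbaum}. Several authors have asked what remains of Theorem~\ref{thm:eg} when the vanishing is relaxed to this condition. Chang \cite{chang} and Goto \cite{goto} classified the bundles whose intermediate cohomology is killed by $\fm$ and remains so on every linear subspace; see \cite{miyazaki} for a recent account. Kumar and Rao \cite{kumar-rao} studied rank two bundles with $\fm\,\rH^1_*(\cF)=0$. Ellia and Sarti \cite{ellia-sarti}, and recently Kummini and Subramanian \cite{kummini-subramanian}, obtained complete intersection criteria for $k$-Buchsbaum subvarieties of codimension two, for small values of $k$. Rank two bundles on $\bP^3$ with small $k$ are classified in \cite{ellia-gruson}. In another direction, Kumar, Peterson and Rao \cite{kpr} and Malaspina and Rao \cite{malaspina-rao} allow a few modules to be arbitrary, provided that the others vanish. We do not know of a published criterion that allows both $k$ and the rank to be arbitrary.

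\subsection{Main results}

Our main theorem is such a criterion. Like Theorem~\ref{thm:eg}, it involves only the first $r-1$ modules.

\begin{theorem}\label{mainthm}
Let $\cF$ be a vector bundle of rank $r$ on $\bP^n$, and let $k\ge 0$. Suppose that
\[
\fm^k\cdot \rH^i_*(\cF)=0\quad\text{for } 0<i<r,
\qquad\text{and}\qquad n\ge 3(k+1)(r-1).
\]
Then $\cF$ splits.
\end{theorem}

Nothing is assumed about the Chern classes or the stability of $\cF$, about the lengths of the modules or the degrees in which they live, or about $\rH^i_*(\cF)$ for $i\ge r$. The linear dependence on $r$ cannot be improved, since $\Omega^1_{\bP^n}$ has rank $n$ and its intermediate cohomology is killed by $\fm$. In rank two the argument gives a better constant:

\begin{theorem}\label{thm:rank2}
Let $\cF$ be a rank two bundle on $\bP^n$, and let $k\ge1$. If $\fm^k\,\rH^1_*(\cF)=0$ and $n\ge 2k+2$, then $\cF$ splits.
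\end{theorem}

The null correlation bundle on $\bP^3$ shows that this is sharp for $k=1$. Through the Serre correspondence, we obtain a case of Hartshorne's complete intersection conjecture:

\begin{corollary}\label{cor:codim2}
Let $X\subset\bP^n$ be a smooth subvariety of codimension two, with $n\ge 6$. If $\fm^k\,\rH^1_*(\cI_X)=0$ for some $k\le (n-2)/2$, then $X$ is a complete intersection.
\end{corollary}

Read in the other direction, Theorem~\ref{mainthm} says that a non-split bundle of small rank has a great deal of cohomology. For fixed $r$, the lower bound in part (b) below grows faster than any polynomial in $n$.

\begin{corollary}\label{cor:large}
Let $\cF$ be a non-split vector bundle of rank $r$ on $\bP^n$.
\begin{enumerate}
\item[(a)] For some $0<i<r$, the group $\rH^i(\cF(t))$ is non-zero for at least $\lfloor n/(3r-3)\rfloor$ consecutive values of $t$.
\item[(b)] If $s\ge 1$ and $n\ge 3r(s+1)^2$, then $\rH^i_*(\cF)$ has length at least $\binom{2s}{s}^{1/2}$ for some $0<i<r+s$.
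\end{enumerate}
\end{corollary}

\begin{remark}
We do not prove Hartshorne's conjecture itself. Every bundle satisfies the first hypothesis of Theorem~\ref{mainthm} for some $k$, and our results say nothing once $k$ is large compared with $n/r$.
\end{remark}

\subsection{Overview of proof}

The plan is to multiply a cohomology class by itself until it lands in a group that is known to vanish. The difficulty is to show that the product is non-zero.

Twist $\cF$ so that its regularity is $0$. Le Potier's theorem then gives $\rH^q(\cF(t))=0$ for $q\ge r$ and $t\ge -n$. Unless $\cO$ is a summand of $\cF$, it follows that the regularity is attained by one of the first $r-1$ modules. This step is Ein's proof of Theorem~\ref{thm:eg} \cite{ein}, and we recall it in Lemma~\ref{lem:ein}.

Next, we represent $\cF$ by the minimal free complex $P$ whose cohomology modules are $\rH^0_*(\cF),\dots,\rH^{r-1}_*(\cF)$. Monads of this kind go back to Horrocks and Walter \cite{horrocks,walter}; see also \cite[Example~8.12]{efs}. Our main observation is that the same vanishing forces every generator of $P$ to have degree at most $0$ (Proposition~\ref{prop:monad}). This property passes to the exterior powers of $P$. As a result, $\lw^m P$ computes the cohomology of $(\lw^m\cF)(t)$ for all $t\ge -n$, with no information needed about the higher modules of $\cF$. Since $\lw^mP$ is minimal, a cycle that belongs to a basis of $\lw^m P$ is never a boundary.

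It remains to find such a cycle in degree at least $-n$. The $k$-Buchsbaum hypothesis provides generators of $\rH^i_*(\cF)$ close to its top degree. For odd $i$ we take a power of one of them. For even $i$ such powers vanish, and we use several generators together with a power of a relation among them. In both cases the resulting class contradicts the form of Le Potier's theorem for exterior powers.

Exterior powers of complexes have long been used to bound ranks, for instance in \cite{lebelt,kpr,malaspina-rao}. In those papers, one controls the relevant cohomology by assuming that most of it vanishes. Here that assumption is replaced by the bound on the degrees of the generators of $P$.

\subsection{Open questions}

We mention three problems that our method leaves open. First, can $\fm^k$ be replaced in Theorem~\ref{mainthm} by an arbitrary $\fm$-primary ideal generated in degrees at most $k$? That hypothesis behaves better under pullback by finite maps. Second, does Corollary~\ref{cor:large}(b) hold with a bound that is exponential in $n/r$? Third, is there a version of Theorem~\ref{mainthm} in positive characteristic? We use characteristic zero both for the vanishing theorem and to form exterior powers of complexes.

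\subsection{Outline}

In \S\ref{sec:background} we fix conventions and recall the vanishing theorem. In \S\ref{sec:monad} we construct the complex $P$, compute the cohomology of its exterior powers, and locate the generators and relations of $\rH^i_*(\cF)$ inside it. The results stated above are proved in \S\ref{sec:proof}.

\section{Background}\label{sec:background}

\subsection{Complexes}

All complexes are bounded cochain complexes of graded $S$-modules, with differentials that preserve the grading. An element of $C^j_t$ has {\bf position} $j$ and {\bf degree} $t$. We write $\tau^{\le i}C$ for the subcomplex $\cdots\to C^{i-1}\to\ker(d^i)$, and $\tau^{>i}C$ for the quotient of $C$ by it.

A complex $P$ of finitely generated graded free modules is {\bf minimal} if $dP\subseteq\fm P$. Every complex with finitely generated cohomology receives a quasi-isomorphism from a minimal complex, its {\bf minimal free resolution}.

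Let $K$ be the Koszul complex on $x_0,\dots,x_n$, so that $K^{-a}$ is a sum of copies of $S(-a)$ for $0\le a\le n+1$. For a complex $C$, put
\[
\rT^j(C)=\rH^j(K\otimes_S C).
\]
This is invariant under quasi-isomorphism, and it takes short exact sequences of complexes to long exact sequences. If $P$ is minimal then $\rT^j(P)=P^j/\fm P^j$. If $M$ is a module placed in position $i$, then $\rT^j(M[-i])=\Tor^S_{i-j}(M,\bC)$.

\begin{lemma}\label{lem:tor}
Fix $j$ and $t$. If $\rH^{j+a}(C)_{t-a}=0$ for $0\le a\le n+1$, then $\rT^j(C)_t=0$.
\end{lemma}

\begin{proof}
Using truncations, we reduce to the case where $C$ is a single module $M$ in position $q$. Put $a=q-j$. Then $(K\otimes_S C)^j_t$ is a sum of copies of $M_{t-a}$ if $0\le a\le n+1$, and is zero otherwise.
\end{proof}

\subsection{Le Potier vanishing}

We use the following form of Le Potier's theorem \cite{lepotier,sommese}; see \cite[Theorem~7.3.5]{lazarsfeld}.

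\begin{theorem}\label{thm:lepotier}
Let $\cE$ be an ample vector bundle of rank $r$ on a smooth complex projective variety $X$. Then $\rH^q(X,\omega_X\otimes\lw^m\cE)=0$ for $m\ge 1$ and $q>r-m$.
\end{theorem}

\begin{corollary}\label{cor:vanishing}
Let $\cF$ be a globally generated bundle of rank $r$ on $\bP^n$. Then
\[
\rH^q\big((\lw^m\cF)(t)\big)=0\qquad\text{for } m\ge1,\quad q>r-m,\quad t\ge -n.
\]
\end{corollary}

\begin{proof}
Let $\pi\colon\bP^n\to\bP^n$ raise each coordinate to the $m$th power, and put $e=t+n+1\ge1$. The bundle $\cE=(\pi^*\cF)(e)$ is ample, and $\lw^m\cE=\pi^*\big((\lw^m\cF)(e)\big)$. By Theorem~\ref{thm:lepotier} and the projection formula, $\pi_*\omega\otimes(\lw^m\cF)(e)$ has no $q$th cohomology, where $\omega=\cO(-n-1)$. Since $\omega$ is a direct summand of $\pi_*\omega$, the result follows.
\end{proof}

\subsection{Regularity}

Recall that $\cF$ is {\bf $e$-regular} if $\rH^q(\cF(e-q))=0$ for all $q>0$, and that its {\bf regularity} is the least such $e$. A $0$-regular bundle is globally generated and satisfies $\rH^q(\cF(t))=0$ for $q>0$ and $t\ge -q$. For $0<q<n$, we record the contribution of the $q$th module to the regularity by
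\[
\rho_q(\cF)=\max\{\,t+q+1 \mid \rH^q(\cF(t))\ne0\,\},
\]
with $\rho_q(\cF)=-\infty$ if $\rH^q_*(\cF)=0$.

\begin{lemma}[Ein]\label{lem:ein}
Let $\cF$ be a bundle of rank $r\le n$ and regularity $0$. Then either $\cO$ is a direct summand of $\cF$, or $\rho_q(\cF)=0$ for some $0<q<r$.
\end{lemma}

\begin{proof}
Since $\cF$ is not $(-1)$-regular, we have $\rH^q(\cF(-1-q))\ne0$ for some $q>0$. If $q<r$ then $\rho_q(\cF)=0$. Corollary~\ref{cor:vanishing} with $m=1$ excludes $r\le q\le n-1$. If $q=n$, then Serre duality gives a non-zero map $\cF\to\cO$. As $\cF$ is globally generated, some section of $\cF$ is sent to a non-zero constant, and so this map splits.
\end{proof}

\section{The monad and its exterior powers}\label{sec:monad}

Throughout this section, $\cF$ is a globally generated vector bundle on $\bP^n$ whose rank $r$ satisfies $2\le r\le n$.

\subsection{The monad}

Let $\check C$ be the \v{C}ech complex of $\bigoplus_t\cF(t)$ for the standard affine cover of $\bP^n$. It is a complex of graded $S$-modules with $\rH^q(\check C)=\rH^q_*(\cF)$. The complex $\tau^{\le r-1}\check C$ has finitely generated cohomology, and we let $P$ be its minimal free resolution. Thus
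\[
\rH^q(P)=\begin{cases}\rH^q_*(\cF)&\text{if } 0\le q\le r-1,\\ 0&\text{otherwise.}\end{cases}
\]
These modules have finite length for $q\neq 0$. The sheafification $\widetilde P$ is therefore a complex of sums of line bundles whose only cohomology is $\cF$, in position $0$.

\begin{proposition}\label{prop:monad}
Every term of $P$ is generated in degrees at most $0$.
\end{proposition}

\begin{proof}
Each term of $\check C$ is a direct sum of modules on which some variable acts invertibly, so $K\otimes_S\check C$ is exact. The long exact sequence then gives
\[
P^j/\fm P^j=\rT^j(\tau^{\le r-1}\check C)\cong\rT^{j-1}(\tau^{>r-1}\check C).
\]
By Corollary~\ref{cor:vanishing} with $m=1$, the cohomology of $\tau^{>r-1}\check C$ vanishes in all degrees $\ge -n$. If $t\ge1$ and $a\le n+1$, then $t-a\ge -n$. Hence the right side vanishes in degree $t$, by Lemma~\ref{lem:tor}.
\end{proof}

\subsection{Exterior powers}

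Let $\lw P=\bigoplus_m\lw^mP$ be the quotient of the tensor algebra of $P$ over $S$ by the relations
\[
uv=-(-1)^{|u||v|}vu\qquad (u,v\in P),
\]
where $|u|$ denotes the position of $u$. So elements of $P$ in even position square to zero, while elements in odd position commute with one another. The differential of $P$ extends to $\lw P$ by the rule $d(uv)=(du)v+(-1)^{|u|}u\,dv$.

Given an ordered homogeneous basis of $P$, the module $\lw^mP$ is free on the ordered monomials of length $m$ in which no basis element of even position is repeated. It follows that $\lw^mP$ is a minimal complex. Since we are in characteristic zero, it is also the direct summand of $P^{\otimes m}$ on which the symmetric group, acting with the Koszul sign rule, acts by the sign character.

\begin{proposition}\label{prop:compare}
For $m\ge1$, $t\ge -n$ and all $q$, we have
\[
\rH^q(\lw^mP)_t\cong\rH^q\big((\lw^m\cF)(t)\big).
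\]
\end{proposition}

\begin{proof}
The terms and the cohomology of $\widetilde P$ are locally free. By the K\"unneth formula, the only cohomology of $\widetilde P^{\otimes m}$ is $\cF^{\otimes m}$, in position $0$, and this identification respects the action of the symmetric group. So the only cohomology of the sheafification of $\lw^mP$ is $\lw^m\cF$, in position $0$.

By Proposition~\ref{prop:monad}, each term of $\lw^mP$ is generated in degrees at most $0$. After twisting by $t\ge -n$, the terms of its sheafification are sums of line bundles $\cO(a)$ with $a\ge -n$. These have no higher cohomology. The hypercohomology of the twisted complex is thus the cohomology of its complex of global sections, which is $(\lw^mP)_t$.
\end{proof}

\begin{corollary}\label{cor:nocycle}
Let $\theta\in\lw^mP$ be a cycle of position $q>r-m$ and degree $t\ge-n$. Then $\theta\in\fm\cdot\lw^mP$.
\end{corollary}

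\begin{proof}
By Proposition~\ref{prop:compare} and Corollary~\ref{cor:vanishing}, $\theta$ is a boundary, and $\lw^mP$ is minimal.
\end{proof}

\begin{example}
Take $\cF=\Omega^1_{\bP^n}(2)$, which has rank $n$. Then $P$ is the complex $S(1)^{n+1}\to S(2)$, in positions $0$ and $1$. Let $\xi$ be the generator of $P^1$. Its power $\xi^m$ is a cycle of position $m$ and degree $-2m$, and is a basis element of $\lw^mP$. For $2m\le n$, Proposition~\ref{prop:compare} turns it into a non-zero class in $\rH^m(\Omega^m_{\bP^n})$. Corollary~\ref{cor:nocycle} would require both $2m>n$ and $2m\le n$, so this example lies exactly at its boundary.
\end{example}

\subsection{Lifting generators and relations}

Fix $0<i<r$ and put $H=\rH^i_*(\cF)=\rH^i(P)$. Choose a minimal free presentation $C^{i-1}\to C^i$ of $H$, and regard it as a complex $C$ in positions $i-1$ and $i$. Lift the surjection $C^i\to H$ to the cycles of $P^i$. The relations then map to boundaries, so this lift extends to a map of complexes
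\[
\varphi\colon C\to P.
\]
A minimal generator of $H$ need not be sent to a basis element of $P$, because it can cancel against a syzygy of a higher cohomology module. The next lemma gives a range of degrees in which no cancellation occurs.

\begin{lemma}\label{lem:lift}
Let $b$ be an integer such that $\rho_q(\cF)<b+i$ for all $i<q<r$. Then $\varphi$ induces injections
\[
(C^i/\fm C^i)_t\to(P^i/\fm P^i)_t\quad\text{for } t\ge b,
\]
\[
(C^{i-1}/\fm C^{i-1})_t\to(P^{i-1}/\fm P^{i-1})_t\quad\text{for } t\ge b+1.
\]
\end{lemma}

\begin{proof}
Let $j\in\{i-1,i\}$ and $t\ge b+i-j$. We must show that $\rT^j(C)_t\to\rT^j(P)_t$ is injective.

The map $\varphi$ factors through $\tau^{\le i}P$. The composite $C\to\tau^{\le i}P\to H[-i]$ induces the isomorphism $\rT^j(C)\cong\Tor^S_{i-j}(H,\bC)$, because $C$ consists of the first two terms of the minimal free resolution of $H$. Hence $\rT^j(C)\to\rT^j(\tau^{\le i}P)$ is injective.

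The kernel of $\rT^j(\tau^{\le i}P)_t\to\rT^j(P)_t$ is the image of $\rT^{j-1}(\tau^{>i}P)_t$. By Lemma~\ref{lem:tor}, this group vanishes provided that $\rH^q(\cF(t'))=0$ for all $i<q<r$, where $t'=t-(q-j+1)$. This is so, since
\[
t'+q+1=t+j\ge b+i>\rho_q(\cF).\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{mainthm}}\label{sec:proof}

Given $k\ge1$, define
\[
w_i=\begin{cases}k+1&\text{if $i$ is odd,}\\ 2k&\text{if $i$ is even.}\end{cases}
\]
The following proposition treats one cohomology module that ends sufficiently far above all the later ones. We will then show that such a module exists near the regularity.

\begin{proposition}\label{prop:key}
Let $\cF$ be a globally generated bundle on $\bP^n$ of rank $r$, with $2\le r\le n$, and write $\rho_q=\rho_q(\cF)$. Let $k\ge 1$ and $0<i<r$. Suppose that $\rH^i_*(\cF)$ is non-zero and annihilated by $\fm^k$, and that $\rho_q\le\rho_i-w_i$ for all $i<q<r$. Then
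\[
\lceil r/i\rceil\cdot(\rho_i-i-w_i+1)<-n.
\]
\end{proposition}

\begin{proof}
Put $m=\lceil r/i\rceil$ and $b=\rho_i-i-w_i+1$, and use the notation $P$, $H$, $C$, $\varphi$ of \S\ref{sec:monad}. Our hypothesis on the $\rho_q$ says that Lemma~\ref{lem:lift} applies with this $b$. We will construct a cycle $\theta\in\lw^mP$ that is not in $\fm\cdot\lw^mP$, and has position greater than $r-m$ and degree at least $mb$. Corollary~\ref{cor:nocycle} then gives $mb<-n$, as required.

Fix a homogeneous basis of $C^i$, and let $c_1$ be a basis element of maximal degree $t_1$. The module $H$ is non-zero in degree $\rho_i-i-1$. Since $\fm^kH=0$, it vanishes in all degrees $\ge t_1+k$. Therefore
\begin{equation}\label{eq:t1}
t_1\ge\rho_i-i-k.
\end{equation}

\emph{Case 1: $i$ is odd.} Here \eqref{eq:t1} reads $t_1\ge b$. By Lemma~\ref{lem:lift}, the cycle $\xi=\varphi(c_1)$ belongs to a homogeneous basis of $P$. It has odd position, so $\theta=\xi^m$ belongs to a basis of $\lw^mP$. This is a cycle of degree $mt_1\ge mb$ and position $mi\ge r>r-m$.

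\emph{Case 2: $i$ is even.} Now \eqref{eq:t1} reads $t_1-k+1\ge b$. Let $c_1,\dots,c_s$ be all the basis elements of $C^i$ of degree at least $t_1-k+1$. We first find a minimal relation of $H$ that involves only these generators.

Let $R$ be the kernel of $C^i\to H$, so that $\fm^kC^i\subseteq R\subseteq\fm C^i$. Since $x_0^kc_1\in R$, some homogeneous element $z\in R\setminus\fm R$ has non-zero $c_1$-coordinate. As $R\subseteq \fm C^i$, its degree $u$ is at least $t_1+1$. Write $z=z'+z''$, where $z'$ is a combination of $c_1,\dots,c_s$ and $z''$ is a combination of the remaining basis elements. The latter have degree at most $t_1-k$, so their coefficients in $z''$ have degree at least $k+1$. Thus
\[
z''\in\fm^{k+1}C^i\subseteq\fm R,
\]
and so $z'\in R\setminus\fm R$. Choose $v\in C^{i-1}$ of degree $u$ with $dv=z'$. Then $v\notin\fm C^{i-1}$, and $u\ge t_1+1\ge b+1$.

Put $\xi_a=\varphi(c_a)$ for $1\le a\le s$, and $y=\varphi(v)$. By Lemma~\ref{lem:lift}, the elements $\xi_1,\dots,\xi_s,y$ belong to a common homogeneous basis of $P$. They all have degree at least $b$, and
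\[
d\xi_a=0,\qquad dy\in S\xi_1+\cdots+S\xi_s.
\]
The $\xi_a$ have even position and $y$ has odd position. With $s'=\min(s,m)$, the monomial
\[
\theta=\xi_1\cdots\xi_{s'}\,y^{\,m-s'}
\]
therefore belongs to a basis of $\lw^mP$. If $s'=m$, it is a product of cycles. Otherwise $s'=s$, and
\[
d\theta=(m-s)\,\xi_1\cdots\xi_s\,(dy)\,y^{\,m-s-1}=0,
\]
because the $\xi_a$ anticommute and square to zero. So $\theta$ is a cycle. Its degree is at least $mb$, and its position is
\[
m(i-1)+s'\ \ge\ mi-m+1\ >\ r-m.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
We argue by induction on $r$, the case $r=1$ being trivial. Let $r\ge2$, so that $n\ge 3(r-1)\ge r$. The hypotheses are unaffected by twisting, so we may assume that $\cF$ has regularity $0$. If $\cF\cong\cO\oplus\cF'$, then $\cF'$ satisfies the hypotheses in rank $r-1$, and we are done.

Suppose instead that $\cO$ is not a summand. By Lemma~\ref{lem:ein}, we have $\rho_{q}=0$ for some $0<q<r$. In particular $\rH^q_*(\cF)\neq0$, and so $k\ge1$. Put $W_j=w_1+\cdots+w_{j-1}$, and choose $i$ with $0<i<r$ that maximizes $\rho_i+W_i$. The maximum is non-negative, so $\rH^i_*(\cF)\ne0$ and $\rho_i\ge-W_i$. For $i<q<r$ we have
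\[
\rho_q\le\rho_i+W_i-W_q\le\rho_i-w_i.
\]
Hence Proposition~\ref{prop:key} applies, and gives $mb<-n$, where $m=\lceil r/i\rceil$ and $b=\rho_i-i-w_i+1$.

We now estimate $b$ and $m$. The numbers $w_j+1$ alternate between $k+2$ and $2k+1$. Two consecutive ones add up to $3(k+1)$, and $k+2\le\frac32(k+1)$ since $k\ge1$. Therefore
\[
b\ \ge\ 1-\sum_{j=1}^i(w_j+1)\ >\ -\tfrac32(k+1)\,i.
\]
We also have $mi\le r+i-1\le 2(r-1)$. Together these give
\[
mb>-3(k+1)(r-1)\ge -n,
\]
which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank2}]
Twist $\cF$ so that it has regularity $0$. If $\cF$ does not split, then $\cO$ is not a summand, and $\rho_1=0$ by Lemma~\ref{lem:ein}. Proposition~\ref{prop:key} with $r=2$ and $i=1$ gives $2(-k-1)<-n$. This contradicts $n\ge2k+2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:codim2}]
Since $n\ge6$, we may assume that $k\geq 1$, and the Barth--Larsen theorem \cite{larsen} shows that $\omega_X$ is a multiple of the hyperplane class. The Serre construction \cite[Theorem~I.5.1.1]{oss} then yields a rank two bundle $\cF$ and an exact sequence
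\[
0\to\cO\to\cF\to\cI_X(c)\to0.
\]
This gives $\rH^1_*(\cF)\cong\rH^1_*(\cI_X)(c)$. By Theorem~\ref{thm:rank2}, $\cF$ splits. Its section is thus a pair of forms, and these cut out $X$.
\end{proof}

For the last corollary we need the following theorem of Eakin and Sathaye \cite{eakin-sathaye}; see also \cite{caviglia}.

\begin{theorem}\label{thm:es}
Let $A$ be a graded quotient of $S$, and suppose that $\dim_{\bC}A_a<\binom{a+s}{s}$. Then $A_a=\ell_1A_{a-1}+\cdots+\ell_sA_{a-1}$ for general linear forms $\ell_1,\dots,\ell_s$.
\end{theorem}

\begin{proof}[Proof of Corollary~\ref{cor:large}]
Note that $r\ge 2$, since $\cF$ does not split.

(a) Put $k=\lfloor n/(3r-3)\rfloor-1$. If $k<0$ there is nothing to prove. Otherwise Theorem~\ref{mainthm} shows that $\fm^k\,\rH^i_*(\cF)\ne0$ for some $0<i<r$. So some homogeneous class stays non-zero after multiplication by a product of $k$ variables. The partial products are non-zero classes in $k+1$ consecutive degrees.

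(b) Suppose that $\rH^q_*(\cF)$ has length less than $\binom{2s}{s}^{1/2}$ for all $0<q<r+s$. The ring $S/\ann\rH^q_*(\cF)$ embeds in $\End_{\bC}(\rH^q_*(\cF))$, so its dimension over $\bC$ is less than $\binom{2s}{s}$. By Theorem~\ref{thm:es} with $a=s$, we can choose independent linear forms $\ell_1,\dots,\ell_s$ such that
\[
\fm^s\subseteq\ann\rH^q_*(\cF)+(\ell_1,\dots,\ell_s)\qquad\text{for all } 0<q<r+s.
\]
The ideal on the right annihilates the Koszul homology modules $\rH_j(\ell_1,\dots,\ell_s;\rH^q_*(\cF))$, and so these are killed by $\fm^s$.

Let $\Lambda\cong\bP^{n-s}$ be the subspace defined by $\ell_1,\dots,\ell_s$. Tensoring $\cF$ with the Koszul resolution of $\cO_\Lambda$ shows that $\rH^i_*(\cF|_\Lambda)$ has a filtration whose graded pieces are subquotients of $\rH_j(\ell_1,\dots,\ell_s;\rH^{i+j}_*(\cF))$, one for each $0\le j\le s$. Hence $\rH^i_*(\cF|_\Lambda)$ is annihilated by $\fm^{s(s+1)}$ for $0<i<r$. Since $n\ge3r(s+1)^2$, we have
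\[
n-s\ge3(s^2+s+1)(r-1).
\]
So $\cF|_\Lambda$ splits, by Theorem~\ref{mainthm}. By a theorem of Horrocks \cite[Theorem~I.2.3.2]{oss}, a bundle on $\bP^n$ splits if its restriction to some plane does. Thus $\cF$ splits, contrary to our assumption.
\end{proof}

\begin{remark}
The argument also constrains bundles that satisfy no Buchsbaum condition. Let $\cF$ be any globally generated rank two bundle on $\bP^n$, with $n\ge2$. For $i=1$ and $r=2$ the hypothesis of Lemma~\ref{lem:lift} is vacuous, so every minimal generator of $\rH^1_*(\cF)$ lifts to a basis element $\xi$ of $P$. Applying Corollary~\ref{cor:nocycle} to $\xi^2$ shows that every such generator has degree less than $-n/2$.
\end{remark}

\end{document}
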